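\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\let\phi=\varphi
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\angles[1]{\langle #1\rangle}
\newcommand\pair[2]{(#1\mid #2)}

\title{Quotients of Transposable Groups, Duality without Self-Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite groups are transposes of each other if their character tables become transposed matrices when the degrees are divided out. Such groups are known to be nilpotent. We ask how far the converse holds and find an exact threshold: all $p$-groups of class at most $c$ are quotients of transposable groups if and only if $c<p$. On the other hand, every nilpotent group of odd order is a section of a self-dual group. We also settle two problems of Andrus, Heged\H us and Okuyama. For every prime there are transposable stem groups that are not isoclinic to any self-dual group, and their conjecture on generalized Suzuki groups is false.
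\end{abstract}

\maketitle

\section{Introduction}

The orthogonality relations treat the rows and the columns of a character table alike. For an abelian group this symmetry comes from a second group, the group of characters. For a nonabelian group one may ask for the same after passing to the \emph{normalized character table}, whose entries are $\chi(g)/\chi(1)$.

\begin{definition}[\cite{AHO,Ban}]
A finite group $G$ is \emph{transposable} if the transpose of its normalized character table is the normalized character table of a group, which is then called a \emph{transpose} of $G$. It is \emph{self-dual} if its normalized character table is symmetric for some ordering of the rows and columns.
\end{definition}

The main restriction known on these groups is the following.

\begin{theorem}[{\cite[Corollary~4.5]{AHO}}]\label{thm:nilpotent}
Every transposable group is nilpotent.
\end{theorem}

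The examples in \cite{AHO} come from a few special families, so there is a wide gap between this theorem and the groups known to occur. In this paper we ask which nilpotent groups can be involved in a transposable group. The character table of a group determines those of its quotients, so quotients are the natural first case, and here we find a sharp bound. Recall that a \emph{retract} is a subgroup with a normal complement, and is therefore also a quotient.

\begin{theorem}\label{thm:threshold}
Let $p$ be a prime and $c\ge1$. The following are equivalent.
\begin{enumerate}
\item $c<p$.
\item Every finite $p$-group of class at most $c$ is a retract of a self-dual $p$-group.
\item Every finite $p$-group of class at most $c$ is a quotient of a transposable group.
\end{enumerate}
\end{theorem}

The bound is that of the Lazard correspondence. Thus the failure of Lie methods at class $p$ reflects a real obstruction to duality, which no choice of transpose can avoid. For sections, that is, quotients of subgroups, the obstruction disappears when $p$ is odd, and Theorem~\ref{thm:nilpotent} has an exact converse.

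\begin{theorem}\label{thm:sections}
Every nilpotent group of odd order is a section of a self-dual group.
\end{theorem}

In the last section we settle two problems from \cite[Section~5]{AHO}. All the examples given there are derived from self-dual groups, and the authors ask whether a stem group can be transposable without being self-dual. It can, and the two groups of a dual pair may need very different numbers of generators.

\begin{theorem}\label{thm:stem}
Let $p$ be a prime, $n\ge3$ and $1\le r\le n^2-2n$. There is a transposable special $p$-group $G$ with
\[
\abs{G:G'}=p^{n^2+2n},\qquad \abs{Z(G)}=\abs{G'}=p^{n^2+2n-r}.
\]
It is not isoclinic to any self-dual group.
\end{theorem}

They also conjecture that the generalized Suzuki groups $G(q,s,l)$, with $q$ a power of $p$, are self-dual whenever the class $l$ is at most $p$. We show that the only nonabelian cases in which this holds are those already known.

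\begin{theorem}\label{thm:suzuki}
Let $s>1$ and $l\ge2$. If $G(q,s,l)$ is transposable then $s=l+1$. If moreover $l=p$, then $q=2$.
\end{theorem}

We do not decide whether Theorem~\ref{thm:sections} holds for $2$-groups, or whether it holds with subgroups in place of sections.

Self-dual groups were introduced by Bannai~\cite{Ban} in his work on fusion algebras. Examples were constructed by Hanaki and Okuyama~\cite{HO} and by Hanaki~\cite{Han97}, and the more general notion of transposability is due to Andrus, Heged\H us and Okuyama~\cite{AHO}; see also \cite{And}. The constructions of Section~\ref{sec:lie} combine two classical tools, the orbit method \cite{How,Kaz,BS} and the invariant form on $\mathfrak g\ltimes\mathfrak g^*$ (see \cite{Bor}). Theorem~\ref{thm:sections} was suggested by the result of Lubotzky and Mann~\cite{LM} that every finite $p$-group is a section of a powerful one.

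\section{Basic Results}

Let $G$ and $\Gamma$ be transposes of each other. The class of $x\in\Gamma$ corresponds to a character $\chi_x\in\Irr(G)$, and the class of $g\in G$ to a character $\phi_g\in\Irr(\Gamma)$. We write
\[
\pair gx=\frac{\chi_x(g)}{\chi_x(1)}=\frac{\phi_g(x)}{\phi_g(1)}.
\]
For a normal subgroup $N$ of $G$ put
\[
N^\perp=\{x\in\Gamma\mid N\le\ker\chi_x\}=\bigcap_{g\in N}\ker\phi_g .
\]
Everything in this section also holds with the roles of $G$ and $\Gamma$ exchanged.

\begin{proposition}[{\cite[Propositions~2.1 and~3.4]{AHO}}]\label{prop:known}
The class of $x\in\Gamma$ has size $\chi_x(1)^2$. The map $N\mapsto N^\perp$ is an order-reversing bijection between the normal subgroups of $G$ and those of $\Gamma$, and $\abs{N^\perp}=\abs{G:N}$.
\end{proposition}

In particular $(\ker\chi_x)^\perp$ is the normal closure of $x$. As usual, $Z(\chi)$ denotes the set of elements that act as scalars in a representation affording $\chi$. Parts of the next lemma restate results of \cite[Section~3]{AHO}.

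\begin{lemma}\label{lem:basic}
Let $g,h\in G$ and $x,y\in\Gamma$.
\begin{enumerate}
\item We have $g\in Z(\chi_x)$ if and only if $x\in Z(\phi_g)$. In that case
\[
\pair{gh}x=\pair gx\pair hx,\qquad \pair g{xy}=\pair gx\pair gy .
\]
\item The map $z\mapsto\chi_z$ identifies $Z(\Gamma)$ with the group of linear characters of $G$, and $\chi_{xz}=\chi_x\chi_z$ for $z\in Z(\Gamma)$.
\item For $N$ normal in $G$ we have $[N,G]^\perp/N^\perp=Z(\Gamma/N^\perp)$. Hence $\gamma_{i+1}(G)^\perp=Z_i(\Gamma)$.
\item If $N\le M$ are normal in $G$ and $[M,G]\le N$, then the pairing identifies $N^\perp/M^\perp$ with the character group of $M/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (1) say that $\abs{\pair gx}=1$. The formulas hold because $g$ and $x$ then act as scalars. By Proposition~\ref{prop:known}, $z$ is central exactly when $\chi_z$ is linear. In that case (1) shows that the irreducible characters $\chi_{xz}$ and $\chi_x\chi_z$ are proportional, hence equal. This gives (2).

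For (3), we have $x\in[N,G]^\perp$ if and only if $N\le Z(\chi_x)$. By (1) this means that $x\in Z(\phi_g)$ for all $g\in N$, that is, $[x,\Gamma]\le N^\perp$. For (4), part (1) shows that the pairing is a bicharacter on $M\times N^\perp$. Its two kernels are $N$ and $M^\perp$.
\end{proof}

From now on $\psi$ is a fixed nontrivial character of the additive group of $\F_p$. We use it to identify the character group of an $\F_p$-space with its dual space.

\section{Self-Dual Groups from Lie Rings}\label{sec:lie}

The Campbell--Hausdorff formula turns a Lie ring $\mathfrak g$ into a group $\exp\mathfrak g$ in two situations that we need. The first is that $\mathfrak g$ has $p$-power order and class less than $p$. By Lazard's theorem every $p$-group of class less than $p$ arises in this way \cite{Khu}. The second is that $p$ is odd and $\mathfrak g$ is \emph{uniform}, that is, a free $\Z_p$-module of finite rank with $[\mathfrak g,\mathfrak g]\le p\mathfrak g$ \cite{DDMS}. Then $\exp(p^n\mathfrak g)$ is an open normal subgroup whose cosets are the additive cosets of $p^n\mathfrak g$. In both situations $\exp x$ acts by conjugation as $e^{\ad x}$.

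\begin{theorem}[{\cite[Theorem~2.6]{BS}}]\label{thm:orbit}
Let $p$ be odd and let $\mathfrak g$ be as above. The continuous irreducible characters of $\exp\mathfrak g$ correspond bijectively to its orbits $\Omega$ on the Pontryagin dual of $\mathfrak g$, with
\[
\chi_\Omega(\exp x)=\abs\Omega^{-1/2}\sum_{f\in\Omega}f(x).
\]
\end{theorem}

In the uniform case the formula shows that the same statement holds for the finite group $\exp\mathfrak g/\exp(p^n\mathfrak g)$ and the Lie ring $\mathfrak g/p^n\mathfrak g$.

\begin{proposition}\label{prop:metric}
Let $G$ be one of these finite groups and $\mathfrak g$ its finite Lie ring. If $\mathfrak g$ has a nondegenerate, symmetric, $G$-invariant biadditive form $\beta$ with values in $\Q/\Z$, then $G$ is self-dual.
\end{proposition}

\begin{proof}
The form identifies $\mathfrak g$ with its dual as a $G$-module. So the classes and the irreducible characters are both indexed by the orbits of $G$ on $\mathfrak g$. The entry of the normalized table at the orbits of $x$ and $y$ is
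\[
\frac1{\abs G}\sum_{g\in G}e^{2\pi i\beta(x,y^g)}.
\]
Replacing $g$ by $g^{-1}$ shows that this is symmetric in $x$ and $y$.
\end{proof}

Every Lie ring $\mathfrak l$ lies in one with an invariant form. Let $\mathfrak l^*$ be the dual of $\mathfrak l$, with values in $\Q/\Z$ in the finite case and in $\Z_p$ in the uniform case. Regard it as an abelian ideal with $[x,f](y)=-f([x,y])$. On $\mathfrak l\ltimes\mathfrak l^*$ put
\[
\beta(x+f,y+h)=f(y)+h(x).
\]
This form is symmetric and identifies $\mathfrak l\ltimes\mathfrak l^*$ with its dual. The expression
\[
\beta([x+f,y+h],z+k)=f([y,z])+h([z,x])+k([x,y])
\]
is alternating. Hence every inner derivation is skew for $\beta$, and its exponential preserves $\beta$.

\begin{theorem}\label{thm:retract}
A $p$-group $P$ of class less than $p$ is a retract of a self-dual group of order $\abs P^2$ and of the same class.
\end{theorem}

\begin{proof}
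If $P$ is abelian, take $P\times P$. Otherwise $p$ is odd. Let $P=\exp\mathfrak l$ have class $c$. A product of $c$ inner derivations kills $\mathfrak l$, hence also $\mathfrak l^*$, so $\mathfrak l\ltimes\mathfrak l^*$ has class $c$. Its group is self-dual by Proposition~\ref{prop:metric}, and $\exp\mathfrak l^*$ is a normal complement to $P$ in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Direct products of self-dual groups are self-dual. So it suffices to treat a $p$-group $P$ with $p$ odd, say with $d$ generators and of class $c$. Let $\mathfrak f=\mathfrak f_1\oplus\dots\oplus\mathfrak f_c$ be the free nilpotent Lie algebra over $\Z_p$ of class $c$ on $x_1,\dots,x_d$. The lattice
\[
\mathfrak l=\bigoplus_{i=1}^c p^{1-i}\mathfrak f_i\le\Q_p\otimes\mathfrak f
\]
is uniform, and so is $\mathfrak g=\mathfrak l\ltimes\mathfrak l^*$. By Proposition~\ref{prop:metric} each group $G_n=\exp\mathfrak g/\exp(p^n\mathfrak g)$ is self-dual.

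Let $F$ be the closed subgroup generated by the elements $\exp x_i$. It is a quotient of the free nilpotent pro-$p$ group of class $c$ on $d$ generators. That group is torsion-free, and both groups have dimension $\operatorname{rank}\mathfrak f$, so they are isomorphic. Thus $F$ maps continuously onto $P$. The kernel is open, so it contains $F\cap\exp(p^n\mathfrak g)$ for large $n$. Then $P$ is a section of $G_n$.
\end{proof}

\section{Quotients of Transposable Groups}

We now construct, for every prime $p$, a group of class $p$ that is not a quotient of any transposable group. It is a truncated version of the Magnus embedding of a free metabelian group. The plan is to show that a transpose would carry a linear $p$-th power map, and then to compute a trace in two ways.

Let $V=\F_p^4$, and let $A=\bigoplus_{i<p}S^i(V)$ be its symmetric algebra modulo the terms of degree at least $p$. The map $v\mapsto e^v=\sum_{i<p}v^i/i!$ is a homomorphism from $V$ to the units of $A$. So $(V\otimes A)\times V$ is a group under
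\[
(m,v)(m',v')=(m+e^vm',\,v+v').
\]
Let $\mu\colon V\otimes A\to A$ be multiplication, and consider the subgroups
\[
P=\{(m,v)\mid \mu(m)=e^v-1\},\qquad D=V\otimes S^{p-1}(V)\le Z(P).
\]
Then $\gamma_p(P)\le D$, so $P$ has class at most $p$. The map $(m,v)\mapsto v$ is onto $V$, and we regard $V^*$ as a group of linear characters of $P$. Comparing terms of degree one shows that the component of $m$ in $V\otimes S^0(V)$ is $v$.

Let $R=\F_p[T]/(T^p)$ and $W=R\rtimes\F_p$, where $t\in\F_p$ acts as multiplication by $e^{tT}$. Thus $W\cong C_p\wr C_p$. Its center $\F_pT^{p-1}$ has order $p$, its abelianization has order $p^2$, and its nonlinear irreducible characters have degree $p$ and are induced from $R$.

For $a,b\in V^*$ with $a\ne0$, let $\tilde a\colon A\to R$ be the algebra homomorphism with $v\mapsto a(v)T$. Define a homomorphism
\[
\rho_{a,b}\colon P\to W,\qquad (m,v)\mapsto\bigl((b\otimes\tilde a)(m),\,a(v)\bigr).
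\]
Its restriction to $D$ has the form $m\mapsto\ell(a,b)(m)\,T^{p-1}$ with $\ell(a,b)\in D^*$. Note that $\ell(a,b)$ is linear in $b$ and is a form of degree $p-1$ in $a$. In particular it does not change when $a$ is multiplied by a nonzero scalar.

\begin{lemma}\label{lem:P}
The following hold.
\begin{enumerate}
\item If $a,b$ are independent, then $\rho_{a,b}$ is onto, and the linear characters that factor through it form the plane $\angles{a,b}\le V^*$. The kernels of these maps intersect trivially, and $Z(P)=D$.
\item There is a linear character $\lambda$ of $P$ with $\lambda_D=\psi\circ\ell(a,a)$ and $\lambda^p=\psi\circ a$.
\item The functionals $\ell(a,b)$ span $D^*$. For every plane $E\le V^*$ and every $b$,
\begin{equation}\label{eq:relation}
\sum_{\angles a\le E}\ell(a,b)=0,
\end{equation}
where the sum is over the $p+1$ lines of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
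(1) The image of $(m,v)$ in $W/W'=\F_p^2$ is $(b(v),a(v))$, which gives the first sentence. Each homogeneous component of $m$ is a $V$-valued form of degree less than $p$ on $V^*$, so it is determined by its values at the nonzero $a$. For fixed $a$ the vectors $b\notin\angles a$ span $V^*$. Hence an element killed by all these $\rho_{a,b}$ is trivial, and an element that all of them map into $Z(W)$ lies in $D$.

(2) Applying $\tilde a$ to $\mu(m)=e^v-1$ shows that $\rho_{a,a}(P)$ lies in
\[
C=\{(r,t)\in W\mid Tr=e^{tT}-1\}.
\]
This is a subgroup of order $p^2$ that contains $Z(W)$. An element $(r,t)\in C$ has $r(0)=t$. Since $\sum_{j\in\F_p}e^{jtT}=t^{p-1}T^{p-1}$, its $p$-th power is $tT^{p-1}$. Take a linear character of $C$ that extends $tT^{p-1}\mapsto\psi(t)$ and compose it with $\rho_{a,a}$.

(3) The functionals span by the argument in (1). A form of degree $p-1$ on $\F_p^2$ vanishes at $0$, is constant on the nonzero points of each line, and has sum $0$ over $\F_p^2$. This gives~\eqref{eq:relation}.
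\end{proof}

In particular $P$ has class exactly $p$. Suppose for the rest of the section that $P=G/N$, where $G$ has a transpose $\Gamma$. For a normal subgroup of $P$ we apply $\perp$ to its preimage in $G$. Put
\[
X=N^\perp,\qquad Y=D^\perp,\qquad M_{a,b}=(\ker\rho_{a,b})^\perp\quad(a,b\text{ independent}).
\]
By Lemma~\ref{lem:basic} we may identify $X/Y$ with $D^*$, and $V^*$ with a subgroup of $X\cap Z(\Gamma)$. Write $\bar x\in D^*$ for the image of $x\in X$.

By Proposition~\ref{prop:known} and Lemma~\ref{lem:P}(1), the normal subgroups $M_{a,b}$ have order $p^{p+1}$, generate $X$, and satisfy $M_{a,b}\cap Z(\Gamma)=\angles{a,b}$. An irreducible character of $W$ that lies over $tT^{p-1}\mapsto\psi(t)$ is faithful. Hence $M_{a,b}$ is the normal closure of an element $x$ with $\bar x=\ell(a,b)$.

\begin{proposition}\label{prop:power}
Every $y\in M_{a,b}$ satisfies $y^p\in\angles{a,b}$.
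\end{proposition}

\begin{proof}
Put $B=M_{a,b}/\angles a$, a group of order $p^p$. If $y\in M_{a,b}$ is not central in $\Gamma$, then $\chi_y$ comes from a character of $W$ of degree $p$ induced from $R$. It is therefore fixed under multiplication by $\chi_a$. So the class of $y$ has size $p^2$ and is a union of cosets of $\angles a$, and the image of $y$ in $B$ has exactly $p$ conjugates. In particular the fixed points of $\Gamma$ on $B$ form the subgroup $\angles{a,b}/\angles a$.

Let $x$ have normal closure $M_{a,b}$. The stabilizer of its image in $B$ has index $p$, so it is normal in the nilpotent group $\Gamma$. Hence it centralizes $B$, and it contains $x$ and all conjugates of $x$. Thus $B$ is abelian, and $\Gamma$ acts on it through a group $\angles\sigma$ of order $p$.

The endomorphism $\nu=\sigma-1$ of $B$ is nilpotent, so $\nu^p=0$. Therefore
\[
0=(1+\nu)^p-1=p\nu\bigl(1+\nu f(\nu)\bigr)
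\]
for an integer polynomial $f$. The last factor is invertible, so $p\nu=0$. This says that all $p$-th powers in $B$ are fixed by $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:class}
The group $X$ has class less than $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(3) we have $X\le Z_p(\Gamma)$ and $Y\le Z_{p-1}(\Gamma)$. So commutation induces a biadditive map
\[
\omega\colon D^*\times D^*\to Z_{p-1}(\Gamma)/Z_{p-2}(\Gamma).
\]
Suppose that $a,b,a',b'$ are independent. Then the normal subgroup $M_{a,b}\cap M_{a',b'}$ meets $Z(\Gamma)$ trivially, so it is trivial. Hence $M_{a,b}$ and $M_{a',b'}$ commute, and
\begin{equation}\label{eq:commute}
\omega\bigl(\ell(a,b),\ell(a',b')\bigr)=0.
\end{equation}
The vectors outside a proper subspace span $V^*$. By linearity, first in $b'$ and then in $b$, equation~\eqref{eq:commute} holds for all $b,b'$ whenever $a,a'$ are independent. By~\eqref{eq:relation} it then also holds when $\angles a=\angles{a'}$. Thus $\omega=0$, so $X'\le Z_{p-2}(\Gamma)$ and $\gamma_p(X)=1$.
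\end{proof}

\begin{proposition}\label{prop:linear}
There is a linear map $L\colon D^*\to V^*$ with $L(\bar x)=x^p$ for all $x\in X$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:class} we can write $X=\exp\mathfrak x$. By Proposition~\ref{prop:power} the Lie ring $\mathfrak x$ is generated by elements $y$ for which $py$ lies in the central subring $V^*$. Hence $p\mathfrak x\le V^*$ and $p[\mathfrak x,\mathfrak x]=0$. The Campbell--Hausdorff formula now shows that $x\mapsto x^p$ is a homomorphism $X\to V^*$. It commutes with conjugation and its values are central in $\Gamma$, so it kills $[X,\Gamma]$. Finally $[X,\Gamma]=Z(P)^\perp=Y$, by Lemma~\ref{lem:basic}(3) with the two groups exchanged.
\end{proof}

\begin{theorem}\label{thm:obstruction}
The metabelian $p$-group $P$ of class $p$ is not a quotient of any transposable group.
\end{theorem}

\begin{proof}
Keep the assumption that $P=G/N$. For $a\ne0$ define an endomorphism of $V^*$ by $\Pi_a(b)=L(\ell(a,b))$. Lemma~\ref{lem:P}(2) gives $\Pi_a(a)=a$, and Proposition~\ref{prop:power} gives $\Pi_a(b)\in\angles{a,b}$. So $\Pi_a$ acts on $V^*/\angles a$ as a scalar $t_a$.

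Fix a plane $E\le V^*$. For $0\ne a\in E$ the map $\Pi_a$ preserves $E$, has trace $1+t_a$ on $E$, and acts as $t_a$ on $V^*/E$. By~\eqref{eq:relation} the sum of the $\Pi_a$ over the $p+1$ lines of $E$ is zero. Therefore
\[
\sum t_a=0\qquad\text{and}\qquad\sum(1+t_a)=0 .
\]
Subtracting gives $p+1=0$ in $\F_p$, a contradiction.
\end{proof}

Theorem~\ref{thm:threshold} follows from Theorems~\ref{thm:retract} and~\ref{thm:obstruction}.

\section{Examples and Counterexamples}

\subsection{Stem Groups}

By \cite[Proposition~5.1]{AHO}, transposability passes to the quotient by a central subgroup that meets $G'$ trivially. That operation stays within an isoclinism family. We show that it is enough for the subgroup to avoid the \emph{set} of nontrivial commutators. Such subgroups give the commutativity preserving extensions of Jezernik and Moravec~\cite{JM}, which are governed by the Bogomolov multiplier.

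\begin{proposition}\label{prop:cp}
Let $\Gamma$ be a transpose of $G$, and let $R\le Z(G)$ contain no commutator other than $1$. Then $R^\perp$ is a transpose of $G/R$.
\end{proposition}

\begin{proof}
Put $\Delta=R^\perp$. The irreducible characters of $\Gamma/\Delta$ are the linear characters $\phi_z$ with $z\in R$. So for $g,h\in G$ we have
\[
\bigl[(\phi_g)_\Delta,(\phi_h)_\Delta\bigr]=\sum_{z\in R}[\phi_g\phi_z,\phi_h]=\sum_{z\in R}[\phi_{gz},\phi_h].
\]
By hypothesis the elements of $gR$ are pairwise nonconjugate. The sum is therefore $1$ if $gR$ and $hR$ are conjugate in $G/R$, and $0$ otherwise. Thus the restrictions $(\phi_g)_\Delta$ are the irreducible characters of $\Delta$, and they are indexed by the classes of $G/R$.

These characters are all $\Gamma$-invariant, so the classes of $\Delta$ are classes of $\Gamma$. They are therefore indexed by $\Irr(G/R)$. The normalized tables of $\Delta$ and $G/R$ are both given by the original pairing, so they are transposes of each other.
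\end{proof}

To apply this we need self-dual groups with many noncommutators, for every prime. Let $U,V$ be nonzero $\F_p$-spaces and $E=U\oplus V\oplus(U\otimes V)^*$. For $x=(u,v,\omega)$, $y=(u',v',\omega')$ and $e=(u'',v'',\omega'')$ in $E$ put
\begin{multline*}
\tau(x,y,e)=\omega''(u\otimes v'-u'\otimes v)+\omega(u'\otimes v''-u''\otimes v')\\
+\omega'(u''\otimes v-u\otimes v'').
\end{multline*}
This is an alternating trilinear form with zero radical. Define $\kappa\colon E\times E\to E^*$ by
\[
\kappa(x,y)(e)=
\begin{cases}
\frac12\tau(x,y,e)&\text{if $p$ is odd,}\\
\omega''(u\otimes v')+\omega'(u''\otimes v-u\otimes v'')&\text{if $p=2$.}
\end{cases}
\]
Let $S$ be the set $E\times E^*$ with the product
\[
(x,z)(y,z')=(x+y,\,z+z'+\kappa(x,y)).
\]
In both cases the commutator of these two elements is $\tau(x,y,\cdot)\in E^*$. So $S$ is a special group with $Z(S)=S'=E^*$.

\begin{proposition}\label{prop:S}
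The group $S$ is self-dual.
\end{proposition}

\begin{proof}
Write $x\sim e$ if $\tau(x,\cdot,e)=0$. This relation is symmetric. Let $E_e$ be the subspace $\{x\mid x\sim e\}$. We first find a nowhere vanishing function $F$ on related pairs such that $F(x,e)=F(e,x)$ and
\begin{equation}\label{eq:F}
F(x+y,e)\,\psi\bigl(\kappa(x,y)(e)\bigr)=F(x,e)F(y,e)\qquad(x,y\in E_e).
\end{equation}
If $p$ is odd, take $F=1$. Let $p=2$. The relation $x\sim e$ means that
\[
u''\otimes v=u\otimes v'',\quad \omega''(u\otimes\cdot)=\omega(u''\otimes\cdot),\quad \omega''(\cdot\otimes v)=\omega(\cdot\otimes v'').
\]
So $\kappa(x,y)(e)=\omega''(u\otimes v')$ for $x,y\in E_e$. Put $\epsilon(x,e)=\omega''(u\otimes v)$. If $u''=0$ or $v''=0$, then $\kappa(x,y)(e)$, $\epsilon(x,e)$ and $\epsilon(e,x)$ all vanish. Otherwise $(u,v)=t(u'',v'')$ for some $t\in\F_2$, and
\[
\epsilon(x,e)=t\,\omega''(u''\otimes v'')=\omega''(u\otimes v'')=\epsilon(e,x).
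\]
In either case $\epsilon$ is symmetric, it is additive in $x\in E_e$, and $\kappa(x,y)(e)=\epsilon(x,e)\epsilon(y,e)$. So we may take $F=1$ where $\epsilon=0$ and $F=\sqrt{-1}$ where $\epsilon=1$.

The class of $(x,z)$ is determined by $x$ and the restriction of $z$ to $E_x$. An irreducible character over the character $e$ of $E^*$ vanishes outside $E_e\times E^*$, and on this subgroup it is a multiple of a linear extension of $e$. Each extension arises from exactly one irreducible character. By~\eqref{eq:F} the extensions are
\[
(x,z)\mapsto\psi\bigl(z(e)+f(x)\bigr)F(x,e),\qquad f\in E_e^* .
\]
Thus the classes are indexed by pairs $(x,z)$ with $z\in E_x^*$, and the characters by pairs $(e,f)$ with $f\in E_e^*$. The entry of the normalized table is the displayed value if $x\sim e$ and $0$ otherwise. It is symmetric in the two pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stem}]
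Take $U=V=\F_{p^n}$, so that $\dim E=n^2+2n$. Inside the summand $U\otimes V$ of $E^*$, let $R_0$ be the kernel of the linear map with $u\otimes v\mapsto(uv,u^pv)$. This is a rank-metric code of the kind introduced by Delsarte~\cite{Del}, and $\dim R_0\ge n^2-2n$.

A commutator lying in $R_0$ has the form $u\otimes v'-u'\otimes v$ with $uv'=u'v$ and $u^pv'=(u')^pv$. If $uv'=0$, both tensors vanish. Otherwise $u/u'\in\F_p$, and the two tensors are equal. So $R_0$ contains no nontrivial commutator.

Choose $R\le R_0$ of dimension $r$ and put $G=S/R$. This group is transposable by Propositions~\ref{prop:cp} and~\ref{prop:S}. Since $R$ contains no nontrivial commutator, $Z(G)=E^*/R=G'$, and the orders are as stated. A self-dual group $H$ satisfies $\abs{H:Z(H)}=\abs{H'}$, by Proposition~\ref{prop:known} and Lemma~\ref{lem:basic}(3). Both sides of this equation are isoclinism invariants, and for $G$ they differ.
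\end{proof}

For $r=n^2-2n$ the group $G$ needs $n^2+2n$ generators, while its transpose needs only $4n$. These examples also show that the class sizes of a transposable group, counted with multiplicity, need not be the squares of its own character degrees.

\subsection{Generalized Suzuki Groups}

Let $q=p^n$, $k=\F_q$ and $K=\F_{q^s}$, where $s>1$ is odd and coprime to $l!\,q(q-1)$. In particular $l<s$. Let $\theta$ generate the Galois group of $K$ over $k$. We identify $\theta$ with the exponent $q^r$, where $0<r<s$, and read exponents modulo $q^s-1$. The group $G=G(q,s,l)$ consists of the skew polynomials
\[
1+a_1\pi+\dots+a_l\pi^l \pmod{\pi^{l+1}},\qquad a_i\in K,\quad \pi a=a^\theta\pi .
\]
Let $U_i$ be the subgroup of elements congruent to $1$ modulo $\pi^i$, so that $U_i/U_{i+1}\cong K$. Then $\gamma_i(G)=U_i$ and $Z(G)=U_l$; see \cite{Han96} and \cite[Section~5]{AHO}. With $\tr\colon K\to\F_p$ the trace, we let $w\in K$ stand for the character $a\mapsto\psi(\tr(wa))$ of any of these factors.

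Put $N_i=1+\theta+\dots+\theta^{i-1}$, so that $(v\pi)^i=v^{N_i}\pi^i$. For $v\ne0$ and $h\equiv1+a(v\pi)^i$ modulo $\pi^{i+1}$, we have
\begin{equation}\label{eq:comm}
[1+v\pi,h]\equiv1+(a^\theta-a)(v\pi)^{i+1}\pmod{\pi^{i+2}}.
\end{equation}
The map $a\mapsto a^\theta-a$ has kernel $k$, and its image $K_0$ is the annihilator of $k$ under the trace form.

Commutation between elements of $U_1/U_2$ is given by $\{d,v\}=dv^\theta-d^\theta v$. For $v\ne0$ this vanishes exactly when $d\in kv$. Call $w$ and $v$ \emph{incident} if the character $w$ is trivial on $\{K,v\}=K_0v^{1+\theta}$, that is, if $wv^{1+\theta}\in k$.

\begin{lemma}\label{lem:forms}
Every biadditive map $B\colon K\times K\to\F_p$ that vanishes on incident pairs has the form $B(w,v)=\tr(w\{d,v\})$ for a unique $d\in K$.
\end{lemma}

\begin{proof}
The map $B$ is a unique $K$-linear combination of the monomials $w^{p^e}v^{p^f}$, with $e,f$ taken modulo $ns$. Substituting $w=av^{-1-\theta}$ turns each monomial into a character of the group of pairs $(a,v)\in k^\times\times K^\times$. Suppose that two distinct monomials, with indices $(e,f)$ and $(e',f')$, give the same character. Then $p^{e-e'}\equiv\theta^j$ for some $j\not\equiv0\pmod s$, and
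\begin{equation}\label{eq:digits}
p^{f-e'}+1+\theta\equiv p^{f'-e'}+\theta^j+\theta^{j+1}\pmod{q^s-1}.
\end{equation}
Compare the expansions of the two sides in base $p$, with $ns$ digits read cyclically.

A carry can occur only for $p=2$. It lowers the digit sum, so it must then occur on both sides. In that case the left side is $2+\theta$ or $1+2\theta$, and the right side is $\theta^j$ times one of these numbers. Each of them has one or two nonzero digits, so neither is fixed by the rotation $\theta^j$, which has odd order greater than $1$.

Hence one of the two numbers is a rotation of the other. Write $\theta=2^m$. If both have one nonzero digit, then $m\equiv1$ and $m\equiv-1$ modulo $ns$. If both have two, the gaps between them give $m-1\equiv\pm(m+1)$. So $2\equiv0$ or $2m\equiv0$ modulo $ns$, and both are false.

Thus there are no carries, and the two sides of~\eqref{eq:digits} consist of the same three powers of $p$. This forces $j\equiv\pm1$. After exchanging the monomials if necessary, we have $j\equiv1$, $p^{f-e'}\equiv\theta^2$ and $p^{f'-e'}\equiv1$. The only coincidences are therefore between $(w^\theta v^{\theta^2})^{p^e}$ and $(wv)^{p^e}$.

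By the linear independence of characters, $B$ is a combination of the differences of these pairs. As its values lie in $\F_p$, we get
\[
B(w,v)=\tr\bigl(d^\theta(w^\theta v^{\theta^2}-wv)\bigr)=\tr(w\{d,v\})
\]
for some $d\in K$. Uniqueness is clear.
\end{proof}

Suppose now that $l\ge2$ and that $G$ has a transpose $\Gamma$. By Lemma~\ref{lem:basic} we have $Z_i(\Gamma)=U_{i+1}^\perp$ and $\Gamma'=Z_{l-1}(\Gamma)$, and each factor $Z_i(\Gamma)/Z_{i-1}(\Gamma)$ is identified with $K$.

Let $y\in Z_2(\Gamma)$ have image $w$, and let $g\in G$ have image $v$ in $U_1/U_2$. If $w$ and $v$ are incident, then $g\in Z(\chi_y)$, so $y\in Z(\phi_g)$ and $[x,y]\in\ker\phi_g$ for all $x\in\Gamma$. Since $[x,y]$ is central, $\pair g{[x,y]}$ is a bicharacter in $(w,v)$. So Lemma~\ref{lem:forms} gives a unique $\delta(x)\in K$ with
\begin{equation}\label{eq:delta}
\pair g{[x,y]}=\psi\bigl(\tr(w\{\delta(x),v\})\bigr)
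\end{equation}
for all such $g$ and $y$. The map $\delta$ is a homomorphism, and it is nonzero because $Z_2(\Gamma)\ne Z(\Gamma)$. We regard it as an additive map from $\Gamma/\Gamma'=K$ to $K$.

\begin{lemma}\label{lem:lines}
If $v\ne0$ and $wv^{N_l}\in k$, then $\delta(w)\in kv$.
\end{lemma}

\begin{proof}
Let $g=1+v\pi$, and suppose that $[g,h]\in U_l$. If $h\in U_i$ with $i<l-1$, then~\eqref{eq:comm} shows that $h\equiv1+a(v\pi)^i$ modulo $\pi^{i+1}$ with $a\in k$. The element $1+a(v\pi)^i$ commutes with $g$. By induction $h\in C_G(g)U_{l-1}$. Hence the set of $z\in U_l$ with $gz$ conjugate to $g$ is
\[
J=1+K_0v^{N_l}\pi^l .
\]
The character $w$ of $U_l$ is trivial on $J$. Column orthogonality therefore gives
\[
\sum_{\chi\text{ over }w}\abs{\chi(g)}^2=\frac{\abs{C_G(g)}\,\abs J}{\abs{U_l}}>0 .
\]
So some $x\in\Gamma$ with image $w$ has $\chi_x(g)\ne0$. For $y\in Z_2(\Gamma)$ the element $x$ is conjugate to $x[x,y]$. Hence $\chi_x=\chi_x\chi_{[x,y]}$, and so $\pair g{[x,y]}=1$. By~\eqref{eq:delta} we conclude that $\{\delta(w),v\}=0$.
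\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suzuki}]
If $v^{N_l}\in k$ then $v^{\theta^l}=v$, so $v\in k$ because $l$ is coprime to $s$. Hence $v\mapsto v^{-N_l}$ permutes the $k$-lines of $K$. By Lemma~\ref{lem:lines}, $\delta$ maps distinct lines into distinct lines. If $\delta(w_0)=0$ with $w_0\ne0$, then $\delta(w)=\delta(w+w_0)$ forces $\delta(w)=0$ for all $w\notin kw_0$, and so $\delta=0$. Thus $\delta$ is bijective, and $\eta=\delta^{-1}$ maps each line $kv$ onto $kv^{-N_l}$.

For $\alpha\in K^\times$ the additive map $\eta(v)\mapsto\alpha^{N_l}\eta(\alpha v)$ fixes every line, so it is a scalar. It follows that $\eta(\alpha v)\eta(1)=\eta(\alpha)\eta(v)$. Hence $\eta(v)=\eta(1)v^{p^e}$ for some $e$, with $\eta(1)\in k$. Now $v^{p^e+N_l}\in k$ for all $v\ne0$, which means that
\begin{equation}\label{eq:final}
p^e(\theta-1)\equiv1-\theta^l\equiv\theta^l(\theta^{-l}-1)\pmod{q^s-1}.
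\end{equation}
Let $r'\equiv-rl\pmod s$ with $0<r'<s$. In base $p$ the left side is a cyclic block of $nr$ nonzero digits, and the right side is a block of $nr'$. So $r=r'$ and $l\equiv-1\pmod s$. Since $l<s$, we get $s=l+1$.

Suppose also that $l=p$. As $s$ is odd, we have $p=l=2$ and $s=3$. Equation~\eqref{eq:final} gives $p^e\equiv\theta^{-1}$, so $\delta(w)=\gamma w^\theta$ with $\gamma\in k^\times$. By~\eqref{eq:delta} the commutator map of $\Gamma$ is
\[
(w,w')\mapsto\gamma\bigl(w\,(w')^{\theta^2}+w^{\theta^2}w'\bigr).
\]
Hence squaring, as a map $\Gamma/Z(\Gamma)\to Z(\Gamma)$, is $w\mapsto\gamma w^{1+\theta^2}+\Lambda(w)$ with $\Lambda$ additive.

For $t\in K$ and $b\in k$, the elements $w=t^{\theta^2}$ and $v=bt$ are incident. Let $g=1+v\pi$ and let $x$ have image $w$. Lemma~\ref{lem:basic}(1) gives $\pair{g^2}x=\pair g{x^2}$. Since $g^2=1+v^{1+\theta}\pi^2$, this reads
\[
\tr\bigl((b^2+\gamma b)\,t^{1+q+q^2}\bigr)=\tr\bigl(bt\,\Lambda(t^{\theta^2})\bigr).
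\]
As a reduced polynomial in $t$, the right side involves only exponents with at most two nonzero binary digits. The left side is
\[
\sum_{j=0}^{n-1}(b^2+\gamma b)^{2^j}t^{2^j(1+q+q^2)},
\]
and its exponents are distinct and have three nonzero binary digits. So $b^2=\gamma b$ for all $b\in k$, and $q=2$.
\end{proof}

Hanaki and Okuyama~\cite{HO} showed that $G(q,s,l)$ is self-dual when $l=s-1<p$ and is not self-dual when $l>p$. The group $G(2,3,2)$ is also known to be self-dual (see \cite[Section~5]{AHO}). Theorem~\ref{thm:suzuki} therefore completes the classification: for $s>1$ and $l\ge2$, the group $G(q,s,l)$ is self-dual if and only if $s=l+1$ and either $l<p$ or $q=l=2$. The smallest counterexamples to the conjecture are the Suzuki $2$-groups $G(2,5,2)$ of order $2^{10}$, which are not even transposable.

\end{document}
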